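\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}
\newtheorem{problem}{Problem}

\newcommand{\RPP}{\mathbb{R}\mathcal{P}^2}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the Erd\H{o}s--Szekeres theorem\\
in the real projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $ES^p(k)$ be the least number of points in general position in the real
projective plane that forces $k$ points in projective convex position. Balko,
Scheucher, and Valtr proved that
$2^{k-O(\log k)}\le ES^p(k)\le 2^{k+O(\sqrt{k\log k})}$. Their lower bound rests
on a case analysis of double chains, and their upper bound is imported from the
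work of Suk and of Holmsen, Mojarrad, Pach, and Tardos on the Euclidean problem.

We give short proofs of both bounds, in the stronger form
$2^k/(32k)\le ES^p(k)\le 8k^42^k$. The lower bound becomes a parity argument. The
upper bound comes from finding two large mutually avoiding subsets in every set
with no long cup. Apart from basic convexity, we use only the cup--cap theorem
from 1935 and the planar ham-sandwich theorem.
\end{abstract}

\section{Introduction}

\subsection{The Erd\H{o}s--Szekeres problem in the Euclidean plane}

All point sets in this paper are finite and in \emph{general position}, meaning
that they have no three collinear points. Logarithms are binary. A subset of
$\R^2$ is in \emph{convex position} if each of its points is a vertex of its
convex hull. Let $ES(k)$ be the least number of points in $\R^2$ that forces $k$
points in convex position.

Erd\H{o}s and Szekeres~\cite{ES35,ES60} proved that
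$2^{k-2}+1\le ES(k)\le\binom{2k-4}{k-2}+1$ and conjectured that the lower bound is
exact. For their upper bound, order a set with distinct $x$-coordinates from left
to right. It is a \emph{cup} if the slopes between consecutive points increase,
and a \emph{cap} if they decrease. Sets of at most two points count as both. Cups
and caps are in convex position.

\begin{fact}[The cup--cap theorem~\cite{ES35}]\label{fact:cupcap}
Let $P\subset\R^2$ be a nonempty set with distinct $x$-coordinates. If its
largest cup has $s$ points and its largest cap has $t$ points, then
$|P|\le\binom{s+t-2}{s-1}\le 2^{s+t-2}$.
\end{fact}

It took about eighty years to reach the correct base of the exponential.
Suk~\cite{Suk} proved $ES(k)\le 2^{k+o(k)}$ using a positive-fraction version of
the Erd\H{o}s--Szekeres theorem, Dilworth's theorem, and two ways of joining
convex chains. Holmsen, Mojarrad, Pach, and Tardos~\cite{HMPT} refined his
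argument to
\begin{equation}\label{eq:HMPT}
ES(k)\le 2^{k+O(\sqrt{k\log k})}.
\end{equation}
Recently, Hu, Shao, and Shen~\cite{HSS} reduced the error term to $O(k^{1/3})$ by
an iterated selection of lattice paths, and the preprint~\cite{Poly} announces
the conjecture up to a polynomial factor. We use none of these four results.

\subsection{Convex position in the real projective plane}

Deleting a line $\ell$ from the real projective plane $\RPP$ leaves an affine
plane. A set $X\subset\RPP$ is in \emph{projective convex position} if, for some
line $\ell$ disjoint from $X$, it is in convex position in $\RPP\setminus\ell$.
Let $ES^p(k)$ be the least $N$ such that every set of at least $N$ points in
$\RPP$ has a $k$-point subset in projective convex position.

This problem goes back to Harborth and M\"oller~\cite{HM}, who noted that
$ES^p(k)\le ES(k)$ and found $ES^p(6)=9$. Balko, Scheucher, and
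Valtr~\cite[Theorem~1]{BSV} determined the growth rate: there are constants
$c,c'>0$ such that, for all $k\ge2$,
\begin{equation}\label{eq:BSV}
2^{k-c\log k}\le ES^p(k)\le 2^{k+c'\sqrt{k\log k}}.
\end{equation}
Their upper bound is~\eqref{eq:HMPT}. For the lower bound, they describe a
projective polygon as a convex polygon or a double chain in $\R^2$. They then
exclude long double chains from the extremal set for Fact~\ref{fact:cupcap} by
going through the possible positions of the four ends of the chains.

We work with quadruples instead. Call a quadruple \emph{convex} if it is in
convex position in $\R^2\subset\RPP$. Given a line $\ell$, color the points of
$\R^2\setminus\ell$ by their side of $\ell$, using a single color if $\ell$ is the
line at infinity. A quadruple is \emph{even} if it has an even number of points of
each color.

\begin{observation}\label{obs:parity}
Let $X\subset\R^2$ and let $\ell$ be a line of $\RPP$ disjoint from $X$. Then $X$
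is in convex position in $\RPP\setminus\ell$ if and only if the convex quadruples
of $X$ are exactly its even quadruples.
\end{observation}

\begin{proof}
Represent four points $p_1,\dots,p_4\in X$ by the vectors $v_i=(p_i,1)\in\R^3$.
They satisfy a relation $\sum_i\lambda_iv_i=0$, unique up to scaling, with all
$\lambda_i\ne0$ and $\sum_i\lambda_i=0$. If two coefficients are positive, then
two of the segments cross and the quadruple is convex. Otherwise, one point lies
in the triangle of the other three. So the quadruple is convex if and only if
$\prod_i\lambda_i>0$.

Let $h$ be a linear form on $\R^3$ that defines $\ell$, and identify
$\RPP\setminus\ell$ with the plane $h=1$. There, $p_i$ is represented by
$v_i/h(v_i)$, and the coefficients become $\lambda_ih(v_i)$. The sign of $h(v_i)$
is the color of $p_i$. Hence the new product is positive exactly when the
quadruple is both convex and even, or neither. Finally, by Carath\'eodory's
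theorem, a set is in convex position if and only if all its quadruples are.
\end{proof}

For disjoint sets $A,B\subset\R^2$ whose union is in general position, $A$
\emph{avoids} $B$ if no line through two points of $A$ separates two points of
$B$. The sets are \emph{mutually avoiding}~\cite{Aronov} if each avoids the other.

\begin{observation}\label{obs:twotwo}
If $A$ and $B$ are mutually avoiding, then every quadruple with two points in $A$
and two points in $B$ is convex.
\end{observation}

\begin{proof}
If one point were inside the triangle of the others, then the line joining it to
the second point of its own set would separate the remaining two points.
\end{proof}

\section{Our results}

We prove the following strengthening of~\eqref{eq:BSV}.

\begin{theorem}\label{thm:main}
Every integer $k\ge2$ satisfies
\[
\frac{2^k}{32k}\le ES^p(k)\le 8k^4\,2^k.
\]
\end{theorem}

Since $1\le\log k\le\sqrt{k\log k}$ for $k\ge2$, this gives~\eqref{eq:BSV} with
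$c=6$ and $c'=7$.

For the lower bound, we keep the point set used in~\cite{BSV} and the first step
of the proof there, which is to pass to the smallest block of the construction
that contains a given polygon. Observation~\ref{obs:parity} replaces everything
after that step. It is an instance of the standard rule for how Radon partitions
change under projective maps.

The upper bound is the combination of two propositions. In an arbitrary set of
$n$ points, mutually avoiding subsets can only be guaranteed to have size of
order $\sqrt n$~\cite{Aronov,Valtr}. Our main new step is that excluding a long
cup raises this to linear size, with a polynomial dependence on the length.

\begin{proposition}\label{prop:avoid}
Let $k\ge2$ and $N\ge1$ be integers. Let $P\subset\R^2$ be a set of at least
$32k^4N$ points with distinct $x$-coordinates and with no cup of $k$ points. Then
$P$ contains two mutually avoiding sets of $N$ points each that are separated by
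a vertical line.
\end{proposition}

The proof labels each pair of points by the longest cup that ends with it. Such
labels are classical~\cite{CK,MS}, and closely related ones appear
in~\cite{HSS,Poly}. We make the labels constant by repeatedly cutting a set into
four quadrants. This partition is known from range searching~\cite{Willard}, and
its use for finding homogeneous pairs of sets follows Alon et al.~\cite{APPRS}.

\begin{proposition}\label{prop:join}
Let $k\ge2$, and let $A,B\subset\R^2$ be mutually avoiding sets of $2^{k-2}$ points
each that are separated by a line. Then $A\cup B$ contains $k$ points in
projective convex position.
\end{proposition}

The proof finds two chains in $A$ and two in $B$, with a projective map of the
kind used by T\'oth and Valtr~\cite{TV}. One chain from each side joins into a
convex polygon, exactly as in~\cite{Suk} and~\cite[Observation~3.5]{HMPT}. What we
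add is that the two leftover chains also form a convex polygon, once the
separating line is sent to infinity. This is why two clusters of points suffice
here, whereas the Euclidean arguments in~\cite{Suk,HMPT} need a growing number of
clusters in convex position.

An upper bound of the form $k^{O(1)}2^k$ also follows from the result announced
in~\cite{Poly}, so we claim no priority for that form. We have seen only excerpts
of that preprint and do not compare exponents or proofs with it. Our contribution
is a short and complete proof of~\eqref{eq:BSV} that bypasses the Euclidean
problem.

\section{Discussion}

We have not optimized the polynomial factors. If the central binomial
coefficients in Subsection~\ref{sec:lower} and Section~\ref{sec:join} are
estimated by Stirling's formula, the same proofs give
\[
\Omega\bigl(2^k/\sqrt k\bigr)\le ES^p(k)\le O\bigl(k^4\cdot2^k/\sqrt k\bigr).
\]
Thus the whole remaining gap is the loss in Proposition~\ref{prop:avoid}. This
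suggests two questions.

\begin{problem}
How far can the factor $k^4$ in Proposition~\ref{prop:avoid} be reduced?
\end{problem}

\begin{problem}
Is $ES^p(k)=\Theta(2^k/\sqrt k)$?
\end{problem}

A positive answer to the second question would show that $ES^p(k)/ES(k)$ tends to
zero.

\section{Proof of Theorem~\ref{thm:main}}

We first prove the lower bound and then derive the upper bound from
Propositions~\ref{prop:avoid} and~\ref{prop:join}.

\subsection{The lower bound}\label{sec:lower}

Write $D\prec U$ if $D$ lies to the left of $U$, all of $D$ is below every line
spanned by $U$, and all of $U$ is above every line spanned by $D$. Such sets are
mutually avoiding.

We recall the construction of Erd\H{o}s and Szekeres~\cite{ES35,ES60}. Let
$S_{i,j}$ be a single point if $i=0$ or $j=0$. For $i,j\ge1$, let $S_{i,j}$ be the
union of a translate $D$ of $S_{i-1,j}$ and a translate $U$ of $S_{i,j-1}$ with
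$D\prec U$. This is achieved by moving $U$ to the right and then far up. A cup
meeting both parts has only one point in $U$, and a cap meeting both parts has
only one point in $D$. By induction, $S_{i,j}$ has $\binom{i+j}{i}$ points, its cups
have at most $i+1$ points, and its caps have at most $j+1$ points.

\begin{lemma}\label{lem:lower}
If $X\subseteq S_{m,m}$ is in projective convex position, then $|X|\le2m+3$.
\end{lemma}

\begin{proof}
Suppose that $|X|\ge2m+4$, so that $m\ge1$. The smallest block of the construction
that contains $X$ splits $X$ into nonempty sets $D\prec U$. A rotation by
$180^\circ$ exchanges the roles of $D$ and $U$, and it exchanges cups with caps. So
we may assume $|D|\ge m+2\ge3$. Color $X$ as in Observation~\ref{obs:parity}, so
that the convex quadruples are the even ones, and fix $u\in U$.

Let $p,q,r\in D$ be ordered from left to right. If they form a cup, then $p,q,r,u$
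is a cup and hence convex. If they form a cap, then $q$ is above the segment $pr$
and below the segment $pu$, so $p,q,r,u$ is not convex. Therefore the points of
$D$ with the color of $u$ form a cup, and the other points of $D$ form a cap. Each
of these two classes has at most $m+1$ points.

It follows that $D$ has both colors. Since $|D|\ge3$, it also has two points of the
same color. If $U$ had a second point $u'$, we could thus choose $d,d'\in D$ so that
$d,d',u,u'$ is not even. But this quadruple is convex by
Observation~\ref{obs:twotwo}. Hence $|U|=1$ and $|X|\le2(m+1)+1$, a contradiction.
\end{proof}

For $k\ge4$, put $m=\lfloor k/2\rfloor-2$. Then $k-5\le 2m\le k-4$, and
Lemma~\ref{lem:lower} gives
\[
ES^p(k)>\binom{2m}{m}\ge\frac{2^{2m}}{2m+1}\ge\frac{2^k}{32k}.
\]
For $k\le3$, the claimed lower bound is less than $1$.

\subsection{The upper bound}

Let $P\subset\RPP$ have at least $8k^42^k=32k^4\cdot2^{k-2}$ points. Delete a line
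that misses $P$, and choose coordinates in the remaining plane so that $P$ has
distinct $x$-coordinates. If $P$ has a cup of $k$ points, we are done. Otherwise,
Proposition~\ref{prop:avoid} with $N=2^{k-2}$ yields two sets to which
Proposition~\ref{prop:join} applies. \qed

\section{Proof of Proposition~\ref{prop:avoid}}

Here we find large mutually avoiding sets in a set with no long cup. We need the
following form of the ham-sandwich theorem; see~\cite[Section~3.1]{Mat}.

\begin{fact}\label{fact:ham}
If two disjoint subsets of $\R^2$ have even sizes and their union is in general
position, then some line has exactly half of each set in each of its two open
half-planes.
\end{fact}

We first make one set avoid the other.

\begin{lemma}\label{lem:oneside}
Let $r,M\ge1$ be integers and let $A,B\subseteq P$ have $4^rM$ points each, with $A$
to the left of $B$. If every cup in $P$ has at most $2^r$ points, then there are
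$M$-point sets $A_0\subseteq A$ and $B_0\subseteq B$ such that $A_0$ avoids $B_0$.
\end{lemma}

\begin{proof}
For $a\in A$ and $b\in B$, let $f(a,b)\in\{1,\dots,2^r\}$ be the size of the largest
cup in $P$ whose last two points are $a,b$. This function has two properties.
\begin{itemize}
\item[(i)] If $ab'$ has larger slope than $ab$, then $f(a,b)\le f(a,b')$. Indeed, in
a cup ending with $a,b$ we can replace $b$ by $b'$.
\item[(ii)] If $a\in A$ is to the left of $a'\in A$, and the line $aa'$ has $b\in B$
below it and $b'\in B$ above it, then $f(a,b)<f(a',b')$. Indeed, the slopes of
$ab$, $aa'$, $a'b'$ increase, so in a cup ending with $a,b$ we can replace $b$ by
the two points $a',b'$.
\end{itemize}
By~(ii), it suffices to make $f$ constant on $A_0\times B_0$. We do this by binary
search. For $i=r,\dots,0$, we find sets $A_i\subseteq A$ and $B_i\subseteq B$ of
$4^iM$ points each such that the values of $f$ on $A_i\times B_i$ lie in an interval
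of $2^i$ integers. We start with $A_r=A$ and $B_r=B$.

Given $A_i$ and $B_i$ with $i\ge1$, split the interval into its \emph{low} and
\emph{high} halves. By~(i), each $a\in A_i$ lies on a non-vertical line $\ell_a$
that misses $B_i$, such that $f(a,b)$ is low for all $b\in B_i$ below $\ell_a$ and
high for all $b\in B_i$ above $\ell_a$.

Halve $B_i$ by a vertical line. By Fact~\ref{fact:ham}, a second line $L$,
necessarily non-vertical, bisects both halves. The two lines bound four open
quadrants, each with $4^{i-1}M$ points of $B_i$. Every line misses at least one of
these quadrants. So there are a quadrant $Q$ and a set $A_{i-1}\subseteq A_i$ of
$4^{i-1}M$ points such that $\ell_a$ misses $Q$ for all $a\in A_{i-1}$. Put
$B_{i-1}=B_i\cap Q$.

If $Q$ is above $L$, then it contains an upward vertical ray, and so it is above
every non-vertical line that misses it. In this case all values of $f$ on
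$A_{i-1}\times B_{i-1}$ are high. If $Q$ is below $L$, then they are all low for the
same reason.
\end{proof}

Now let $r=\lceil\log k\rceil$. Every cup in $P$ has at most $2^r$ points, and
$|P|\ge2\cdot16^rN$ because $2^r<2k$. Let $A$ and $B$ consist of the leftmost and the
rightmost $16^rN$ points of $P$. By Lemma~\ref{lem:oneside}, there are sets
$A'\subseteq A$ and $B'\subseteq B$ of $4^rN$ points each such that $A'$ avoids $B'$.

Reflection in a vertical line preserves cups, so the lemma also holds with left
and right exchanged. It gives $N$-point sets $B''\subseteq B'$ and $A''\subseteq A'$
such that $B''$ avoids $A''$. Avoidance passes to subsets, so $A''$ and $B''$ are
mutually avoiding. \qed

\section{Proof of Proposition~\ref{prop:join}}\label{sec:join}

Here we find two sets in projective convex position in $A\cup B$ whose sizes add
up to at least $2k$. Let $\ell$ be a line separating $A$ from $B$.

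\begin{lemma}\label{lem:chains}
There are sets $A^+,A^-\subseteq A$, each in convex position, with
$|A^+|+|A^-|\ge k$ and with the following property. Three points of $A^+$ and a
point of $B$ always form a convex quadruple, while three points of $A^-$ and a
point of $B$ never do.
\end{lemma}

\begin{proof}
Whether three points of $A$ and a point $b\in B$ form a convex quadruple depends
only on the position of $b$ with respect to the three lines that they span. Since
$A$ avoids $B$, it is enough to treat one fixed $b\in B$.

Choose affine coordinates in which $b$ is the origin and $A$ lies in the
half-plane $x<0$. On this half-plane, the projective map
\[
\varphi(x,y)=(y/x,\,-1/x)
\]
is injective and sends segments to segments, so it preserves convex position in
both directions. It sends the rays from $b$ into distinct vertical lines, with
points closer to $b$ placed higher. In particular, $\varphi(A)$ has distinct
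$x$-coordinates.

Take $p,q,r\in A$ in their angular order around $b$. Then $b$, $p$, and $r$ are
vertices of the convex hull of $\{b,p,q,r\}$. So this quadruple fails to be convex
exactly when $q$ lies in the triangle $bpr$. This happens exactly when
$\varphi(q)$ is above the segment $\varphi(p)\varphi(r)$, that is, when the three
images form a cap.

Let $A^+$ and $A^-$ be the preimages of a largest cup and a largest cap in
$\varphi(A)$. They are in convex position and have the required property.
Fact~\ref{fact:cupcap} gives $2^{k-2}=|A|\le2^{|A^+|+|A^-|-2}$.
\end{proof}

Exchanging the roles of $A$ and $B$, we obtain analogous sets
$B^+,B^-\subseteq B$. By Lemma~\ref{lem:chains} and Observation~\ref{obs:twotwo},
every quadruple in $A^+\cup B^+$ is convex, so this set is in convex position in
$\R^2$. By the same two statements, a quadruple in $A^-\cup B^-$ is convex exactly
when it has $0$, $2$, or $4$ points in $A^-$. So, by Observation~\ref{obs:parity},
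this set is in convex position in $\RPP\setminus\ell$. Since
\[
|A^+\cup B^+|+|A^-\cup B^-|\ge2k,
\]
one of the two sets has at least $k$ points. \qed

\end{document}
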